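# A Concrete Final Coalgebra Theorem for Arbitrary Functors in ZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulson's special final coalgebra theorem is extended from functors built out of tuples to arbitrary functors. In ZF, with Foundation and without Choice, every endofunctor that preserves injections is naturally isomorphic to an explicit inclusion-preserving variant whose greatest fixedpoint, with the identity map, is its final coalgebra. The hypothesis is necessary, and for an endofunctor of **Set** it concerns only the empty set. Variants may be composed with each other and with Paulson's pairs and functions, and nested within least and greatest fixedpoints. The variant powerset gives every graph a unique decoration. The final coalgebra of the variant finite powerset consists of sets of hereditarily finite sets.

# 1 Introduction

Streams, infinite trees and processes are elements of final coalgebras. Such objects are easiest to handle when the final coalgebra of a functor $F$ is just the greatest solution of $X=F(X)$. Folding and unfolding are then identity maps, and coinduction is the rule that every post-fixedpoint lies within the greatest one.

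Aczel [2] obtained this situation by assuming the Anti-Foundation Axiom (AFA). His theorem applies to functors that are *uniform on maps*, meaning that they act on maps by substitution. Uniformity has since been studied by Turi and Rutten [16], by Moss [12], and by Cancila, Honsell and Lenisa [8], who discuss inclusion-preserving functors that lack it.

Paulson [13] proved an analogous theorem in ordinary ZF, using variant pairs and functions derived from Quine's [15]. A later version [14] adds parameters. Both are less general than Aczel's theorem. In particular, [13] leaves open how to represent finite sets, which are needed for the equation of finitely branching processes,

$$P=\mathcal P_f(L\times P).$$

The mere existence of final coalgebras is known far more generally, from the work of Aczel and Mendler [3], Barr [7], and Adámek, Milius and Velebil [5]. For functors preserving intersections there is also a description by well-pointed coalgebras [4]. These constructions solve $X=F(X)$ only up to isomorphism.

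This paper shows that the concrete approach works in full generality. We define *guarded* functors and prove that their greatest fixedpoints are final (Theorem 11). This contains the main theorem of [13]. We then prove that **a functor has a guarded isomorphic copy if and only if it preserves injections** (Theorem 21). The functor may have any set of arguments and may take proper classes as values. Neither the Axiom of Choice nor any bound on cardinality is assumed. The theorem covers the finite and full powersets, probability distributions and ultrafilters. It also covers functors that have no copy uniform on maps even under AFA (Sect. 5.5).

One might instead try to rename the elements of a final coalgebra that has already been constructed. But finality of the greatest fixedpoint is not preserved by composition (Sect. 5.6), so each recursive definition might need its own pairs and sets. Guardedness is preserved by composition and by taking fixedpoints. Each type constructor is therefore recoded once, by a formula that mentions no coalgebras, and can then be used in every definition.

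Two ingredients are borrowed. The iteration in the Solution Lemma is the transfinite form of Banach's argument, as applied to corecursion by Matthews [11] and by Di Gianantonio and Miculan [9]. The description of a behaviour by its approximations is familiar from Abramsky [1], Barr [7] and Worrell [17]. The new ingredient is a coding that makes every functor contractive while forcing the iteration to stop at a set.

*Outline.* Section 2 motivates the coding and collects facts about ranks and functors. Section 3 solves guarded equations and proves the special final coalgebra theorem. Section 4 constructs the variant of an arbitrary functor. Section 5 treats closure properties, the powerset, bounds on rank and the relation to uniformity. Section 6 concludes, and an appendix proves one set-theoretic lemma.

# 2 An Alternative Definition of Sets

We work in ZF. Classes are definable with parameters, and results about classes are schemes. The letters $\alpha,\beta,\gamma$ range over ordinals and $\mu$ over limit ordinals. The image of $A$ under a function or relation $h$ is written $h[A]$.

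## 2.1 Listing the Approximations

Let $\langle a,b\rangle$ be the standard ordered pair. Paulson's variant function and variant pair are

$$\tilde\lambda_{x\in A}\,b_x\equiv\bigcup_{x\in A}\{x\}\times b_x,\qquad \langle a;b\rangle\equiv(\{0\}\times a)\cup(\{1\}\times b).$$

They are monotone, and he solves equations by taking unions. No monotone coding of finite sets is possible (Prop. 29), so we rely on a different property of these operations. Define *truncation* and *agreement* by

$$\tau_\alpha(x)\equiv x\cap V_\alpha,\qquad x\sim_\alpha y\iff\tau_\alpha(x)=\tau_\alpha(y).$$

If the components of a variant function are known up to level $\alpha$, then the function is known up to level $\alpha+1$.

Finite sets can be given the same property. A finite set $t$ of subsets of $V_\omega$ is determined by its approximations $\tau_n[t]$, so it can be represented by the list $\tilde\lambda_{n<\omega}\,\tau_n[t]$. This list is again a subset of $V_\omega$, and it does not depend on any ordering of $t$.

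For arbitrary sets the list must continue through the ordinals, and the solution of an equation threatens to become a proper class. We shall omit entries that can be predicted from the earlier ones. The omissions must be few enough to keep the coding injective, yet numerous enough that every solution comes to an end.

## 2.2 Basic Properties of the Cumulative Hierarchy

**Lemma 1.**

*(a) $\tau_\alpha\circ\tau_\beta=\tau_{\min(\alpha,\beta)}$.*

*(b) Always $x\sim_0y$. If $x\sim_\beta y$ for all $\beta<\mu$ then $x\sim_\mu y$. If $x\sim_\beta y$ for all $\beta$ then $x=y$.*

*(c) If $\langle a,b\rangle\in V_{\alpha+1}$ then $a,b\in V_\alpha$.*

*(d) If $b_x\sim_\alpha c_x$ for all $x\in A$ then $\tilde\lambda_{x\in A}\,b_x\sim_{\alpha+1}\tilde\lambda_{x\in A}\,c_x$.*

*(e) If $A$ and all the $b_x$ are subsets of $V_\mu$, then so is $\tilde\lambda_{x\in A}\,b_x$.*

*Proof.* The $V_\alpha$ form a continuous increasing sequence that begins with $0$ and, by Foundation, exhausts $V$. This gives (a) and (b). In (c) we have $\{a,b\}\in V_\alpha$, and $V_\alpha$ is transitive. Part (d) follows from (c), and part (e) from $V_\mu\times V_\mu\subseteq V_\mu$. (Compare [13, Sect. 2.3].) □

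Say that a statement holds for *almost all* $\mu$ if it holds throughout some closed unbounded class of limit ordinals. Finitely many such statements hold simultaneously for almost all $\mu$. If $\rho$ is a class function from ordinals to ordinals, then almost all $\mu$ are closed under $\rho$.

## 2.3 Functors and Their Fixedpoints

**Definition 2.** A *universe* is a non-empty class $U$ such that a set belongs to $U$ if and only if all its finite subsets do.

A universe contains $0$ and is closed under subsets and unions of chains. The main example is $V$. Others are the sets $V_{\mu+1}$ and Paulson's sets $U^I$ (Prop. 28).

To allow several arguments and mutual recursion, we use sorts. For a set $S$, an *$S$-sorted* set or class is a family $(A_s)_{s\in S}$ of sets or classes. Maps, inclusions and unions are taken sort by sort, and an element is always considered together with its sort. An unsorted class, such as $U$ or $V_\alpha$, also denotes the corresponding constant family. Sorts are otherwise suppressed from the notation.

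**Definition 3.** A *functor on $U$*, from $S$ to $T$, assigns a $T$-sorted class $F(A)\subseteq U$ to each $S$-sorted set $A\subseteq U$, and a map $F(h):F(A)\to F(A')$ to each $h:A\to A'$. These assignments must be definable and preserve identities and composition. The functor is *standard* if it takes inclusion maps to inclusion maps. It is an *endofunctor* if $S=T$.

A *copy* of $F$ is a naturally isomorphic functor. Any definable family of bijections $c_A:F(A)\to G(A)$ determines a copy by *transport*: put $G(h)=c_{A'}\circ F(h)\circ c_A^{-1}$.

Let $F$ be standard and $t\in F(A)$. Then $F(h)(t)$ depends only on the values of $h$ on $A$. So $F$ extends to classes and class maps, with

$$F(C)\equiv\bigcup\{F(A)\mid A\subseteq C,\ A\text{ a set}\}.$$

By Replacement,

$$\text{every set }B\subseteq F(C)\text{ is contained in }F(C\cap V_\alpha)\text{ for some }\alpha.\tag{1}$$

The next lemma is classical for set functors [6]. Scott's trick gives a proof without Choice.

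**Lemma 4.** *A functor on $V$ has a standard copy if and only if it preserves injections.*

*Proof.* An injection is a bijection followed by an inclusion, so standard functors and their copies preserve injections.

Conversely, let $F$ preserve injections. For $t\in F(A)$ and $u\in F(B)$ of the same sort, put $(A,t)\approx(B,u)$ if $t$ and $u$ have the same image in $F(A\cup B)$. This is an equivalence relation; transitivity holds because $F(A\cup C)\to F(A\cup B\cup C)$ is injective. Let $c_A(t)$ be the set of pairs of least rank equivalent to $(A,t)$. Each $c_A$ is injective, and $c_B\circ F(\iota)=c_A$ for every inclusion $\iota:A\to B$. Transport along the $c_A$ gives a standard copy. □

A *coalgebra* for a standard endofunctor is a map $f:C\to F(C)$, where $C\subseteq U$ may be a proper class. A *subcoalgebra* is a class $A\subseteq C$ with $f[A]\subseteq F(A)$. Let $J_F$ be the union of all sets $Z\subseteq U$ such that $Z\subseteq F(Z)$.

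**Lemma 5.** *Let $F$ be a standard endofunctor.*

*(a) Every subset of a coalgebra is contained in a subcoalgebra that is a set.*

*(b) $J_F=F(J_F)$, and $J_F$ contains every class $C$ with $C\subseteq F(C)$.*

*Proof.* For (a), take $\alpha_0$ such that $V_{\alpha_0}$ contains the given subset. Using (1), let $\alpha_{n+1}$ be the least ordinal with $f[C\cap V_{\alpha_n}]\subseteq F(C\cap V_{\alpha_{n+1}})$. Then $\bigcup_n(C\cap V_{\alpha_n})$ is a subcoalgebra.

Applying (a) to an inclusion $C\subseteq F(C)$ shows that $C\subseteq J_F$. Monotonicity gives $J_F\subseteq F(J_F)$, hence $F(J_F)\subseteq F(F(J_F))$, hence $F(J_F)\subseteq J_F$. □

# 3 Solutions of Equations

Fix a universe $U$. For a set $A$, let $U^A$ be the class of maps $A\to U$; a sorted set is treated here as the disjoint sum of its components. Truncation and agreement extend pointwise to $U^A$.

## 3.1 Guarded Operators

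**Definition 6.** A *tower* in $U^A$ is a class sequence $(h_\alpha)$, indexed by all the ordinals, such that $\tau_\beta h_\alpha=h_\beta$ whenever $\beta\le\alpha$. A class function $\Phi:U^A\to U^B$, or *operator*, is

- *nonexpansive* if $h\sim_\alpha h'$ implies $\Phi(h)\sim_\alpha\Phi(h')$;
- *contractive* if $h\sim_\alpha h'$ implies $\Phi(h)\sim_{\alpha+1}\Phi(h')$;
- *tame* if, for every tower $(h_\alpha)$, we have $\tau_\mu\Phi(h_\mu)=\Phi(h_\mu)$ for almost all $\mu$.

It is *admissible* if it is nonexpansive and tame, and *guarded* if it is contractive and tame.

The equation in the definition of tameness says that every value of $\Phi(h_\mu)$ is a subset of $V_\mu$. If $U$ is a set then all operators are tame. Since tameness quantifies over classes, it is a notion of the metatheory. It may be read in an arbitrary model of ZF, with the definable classes; the first-order conclusions that we draw hold in every model and so are theorems of ZF.

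If $\Phi$ is nonexpansive and $(h_\alpha)$ is a tower, then

$$k_\alpha\equiv\tau_\alpha\Phi(h_\alpha)\tag{2}$$

is also a tower. Indeed, for $\beta\le\alpha$ we have $h_\alpha\sim_\beta h_\beta$, whence $\tau_\beta k_\alpha=\tau_\beta\Phi(h_\alpha)=k_\beta$.

**Lemma 7.**

*(a) Constant operators are guarded. For $e:B\to A$, the operator $h\mapsto h\circ e$ is admissible.*

*(b) If $\Phi:U^A\to U^B$ and $\Psi:U^A\to U^C$ are both admissible, or both guarded, then so is $(\Phi,\Psi):U^A\to U^{B+C}$.*

*(c) If $\Phi:U^A\to U^B$ and $\Psi:U^B\to U^C$ are admissible then so is $\Psi\circ\Phi$. If in addition one of them is guarded, then so is $\Psi\circ\Phi$.*

*Proof.* Everything is immediate except tameness in (c). Given a tower $(h_\alpha)$, define $(k_\alpha)$ by (2). For almost all $\mu$ we have both $\Phi(h_\mu)=k_\mu$ and $\tau_\mu\Psi(k_\mu)=\Psi(k_\mu)$. □

## 3.2 Solution Lemmas

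**Lemma 8 (Solution).** *A guarded operator $\Phi:U^A\to U^A$ has exactly one fixedpoint. If $W\subseteq U$ is a universe and $\Phi$ maps $W^A$ into itself, then the fixedpoint lies in $W^A$.*

*Proof.* Two fixedpoints agree at every level, by contractiveness and transfinite induction. So they are equal.

For existence, define

$$h_0(a)\equiv0,\qquad h_{\alpha+1}\equiv\tau_{\alpha+1}\Phi(h_\alpha),\qquad h_\mu(a)\equiv\bigcup_{\beta<\mu}h_\beta(a).$$

We show by induction on $\alpha$ that $h_\alpha\in U^A$, that $\tau_\beta h_\alpha=h_\beta$ for $\beta\le\alpha$, and that

$$h_\alpha=\tau_\alpha\Phi(h_\alpha).\tag{3}$$

The case $\alpha=0$ is trivial.

At a successor, $h_{\alpha+1}\in U^A$ because $U$ is closed under subsets. By (3) we have $\tau_\alpha h_{\alpha+1}=h_\alpha$, which gives the second claim. Contractiveness now gives $\Phi(h_{\alpha+1})\sim_{\alpha+1}\Phi(h_\alpha)$, which is (3) for $\alpha+1$.

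At a limit, each $h_\mu(a)$ is the union of a chain. So $h_\mu\in U^A$ and $\tau_\beta h_\mu=h_\beta$ for $\beta\le\mu$. For $\beta<\mu$ it follows that $\tau_\beta\Phi(h_\mu)=\tau_\beta\Phi(h_\beta)=h_\beta$. Taking the union over $\beta$ gives (3).

Thus $(h_\alpha)$ is a tower. By tameness and (3), some $\mu$ satisfies $\Phi(h_\mu)=\tau_\mu\Phi(h_\mu)=h_\mu$. Under the additional hypothesis, every $h_\alpha$ lies in $W^A$. □

**Lemma 9 (Parameters).** *Let $\Phi:U^{X+A}\to U^A$ be guarded. For each $p\in U^X$ there is a unique $\Phi^\dagger(p)\in U^A$ such that*

$$\Phi^\dagger(p)=\Phi(p,\Phi^\dagger(p)).$$

*The operator $\Phi^\dagger$ is guarded.*

*Proof.* The operator $\Phi(p,-)$ is guarded by Lemma 7, so Lemma 8 defines $\Phi^\dagger(p)$.

Suppose $p\sim_\alpha p'$. If $\beta\le\alpha$ and $\Phi^\dagger(p)\sim_\beta\Phi^\dagger(p')$, then applying $\Phi$ gives agreement at level $\beta+1$. By induction $\Phi^\dagger(p)\sim_{\alpha+1}\Phi^\dagger(p')$, so $\Phi^\dagger$ is contractive.

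Let $(p_\alpha)$ be a tower and put $k_\alpha=\tau_\alpha\Phi^\dagger(p_\alpha)$. Then $(p_\alpha,k_\alpha)$ is a tower in $U^{X+A}$. For almost all $\mu$,

$$\Phi(p_\mu,k_\mu)=\tau_\mu\Phi(p_\mu,k_\mu)=\tau_\mu\Phi(p_\mu,\Phi^\dagger(p_\mu))=k_\mu.$$

For these $\mu$, uniqueness gives $\Phi^\dagger(p_\mu)=k_\mu$. So $\Phi^\dagger$ is tame. □

## 3.3 Special Final Coalgebra Theorem

**Definition 10.** Let $F$ be a standard functor on $U$. For sets $A\subseteq U$ and $B\subseteq F(A)$, the *action* $F_{A,B}:U^A\to U^B$ takes $h$ to the restriction of $F(h)$ to $B$. The functor is *admissible*, or *guarded*, if all its actions are.

**Theorem 11 (Special Final Coalgebra).** *Let $F$ be a guarded endofunctor on $U$. For every coalgebra $f:C\to F(C)$ there is exactly one map $h:C\to U$ with $h=F(h)\circ f$, and its range lies in $J_F$. Hence $J_F$, with the identity map, is a final $F$-coalgebra.*

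*Moreover, $J_F\subseteq W$ for every universe $W\subseteq U$ such that $F(W)\subseteq W$.*

*Proof.* First let $C$ be a set. The operator $h\mapsto F_{C,f[C]}(h)\circ f$ is guarded by Lemma 7. So the equation $h=F(h)\circ f$ has a unique solution by Lemma 8.

In general, consider the subcoalgebras of $C$ that are sets. They cover $C$, by Lemma 5. A solution restricts to a solution on any subcoalgebra. Thus the solutions on two of them, $A$ and $A'$, are compatible: both are restrictions of the solution on $A\cup A'$. The union of all these solutions is a solution on $C$, and is the only one.

Regarding $h$ as a map onto $h[C]$, we obtain

$$h[C]=F(h)[f[C]]\subseteq F(h[C]).$$

So $h[C]\subseteq J_F$ by Lemma 5.

Finally, suppose $F(W)\subseteq W$, and let $Z\subseteq F(Z)$ be a set. The operator associated with this coalgebra maps $W^Z$ into itself. Its fixedpoint is the inclusion $Z\to U$, so $Z\subseteq W$ by Lemma 8. □

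# 4 The Variant of a Functor

In this section the universe is $V$.

## 4.1 Preliminaries: Thin Sets

At a limit level we must decide which approximations count as predictable. They will be those supported by a *thin* set.

Fix an effective enumeration $\varphi_0,\varphi_1,\ldots$ of the formulae of set theory with free variables among $w,p$, in which $\varphi_0$ is $w\in p$. For $n<\omega$ and $\beta<\mu$, put

$$D^\mu_{n,\beta}\equiv\bigl\{\,\{w\in V_\mu\mid V_\mu\models\varphi_i(w,p)\}\ \bigm|\ i\le n,\ p\in V_\beta\,\bigr\}.$$

This uses only satisfaction in a set, which is definable in ZF.

**Definition 12.** A set $Y\subseteq V_{\mu+1}$ is *$\mu$-separated* if $\tau_\gamma$ is injective on $Y$ for some $\gamma<\mu$. A number $n$ is *$\mu$-good* if $D^\mu_{n,\beta}$ is $\mu$-separated for all $\beta<\mu$. A set $Y\subseteq V_{\mu+1}$ is *$\mu$-thin* if, for some $\mu$-good $n$ and some $\beta<\mu$, the set $Y\setminus D^\mu_{n,\beta}$ injects into an ordinal below $\operatorname{cf}\mu$.

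Definability enters because, without Choice, we cannot rely on having ordinals of large cofinality. Only the following properties will be used.

**Lemma 13.**

*(a) $V_\beta$ is $\mu$-thin for $\beta<\mu$. So is every subset of $V_{\mu+1}$ that injects into an ordinal below $\operatorname{cf}\mu$.*

*(b) The union of two $\mu$-thin sets is $\mu$-thin.*

*(c) Every $\mu$-thin set is $\mu$-separated.*

*(d) If $(h_\alpha)$ is a tower in $V^A$, then the range of $h_\mu$ is $\mu$-thin for almost all $\mu$.*

*Proof.* This is given in Appendix A. □

## 4.2 Codes

Let $F$ be a standard functor. The *approximations* of $t\in F(V)$ are

$$t_\alpha\equiv F(\tau_\alpha)(t)\in F(V_{\alpha+1}).$$

By functoriality, $(t_\alpha)_\beta=t_\beta$ for $\beta\le\alpha$. Whenever two elements are compared below, they have the same sort.

**Definition 14.** The *critical* ordinals of $t\in F(V)$ are

- the ordinal $0$;
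- each successor $\beta+1$ such that $t_{\beta+1}\ne t_\beta$;
- each limit $\mu$ such that there is no $\mu$-thin $Y$ with $t_\mu\in F(Y)$.

Write $K(t)$ for the class of critical ordinals of $t$.

**Lemma 15.** *If $t\in F(V_{\gamma+1})$ then no ordinal above $\gamma$ is critical for $t$. In particular, $K(t)$ is always a set.*

*Proof.* For $\alpha\ge\gamma$, the map $\tau_\alpha$ fixes every element of $V_{\gamma+1}$, so $t_\alpha=t$. This disposes of successors. If $\mu>\gamma$ then $V_{\gamma+1}$ is $\mu$-thin by Lemma 13(a), which disposes of limits. □

**Definition 16.** The *code* of $t\in F(V)$ is

$$\ulcorner t\urcorner\equiv\tilde\lambda_{\alpha\in K(t)}\,\langle1;t_\alpha\rangle.$$

The tag $1$ makes each entry non-empty, so that $K(t)$ can be read off from the code.

**Lemma 17.** *If $\ulcorner t\urcorner=\ulcorner u\urcorner$ then $t=u$.*

*Proof.* The hypothesis gives $K(t)=K(u)$, and $t_\alpha=u_\alpha$ for all critical $\alpha$. We prove $t_\alpha=u_\alpha$ for the remaining $\alpha$ by induction.

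If $\beta+1$ is not critical then $t_{\beta+1}=t_\beta=u_\beta=u_{\beta+1}$.

If $\mu$ is not critical then, by Lemma 13(b), there is a single $\mu$-thin $Y$ with $t_\mu,u_\mu\in F(Y)$. By Lemma 13(c), $\tau_\gamma$ is injective on $Y$ for some $\gamma<\mu$. Hence $F(\tau_\gamma)$ is injective on $F(Y)$. The induction hypothesis gives

$$F(\tau_\gamma)(t_\mu)=t_\gamma=u_\gamma=F(\tau_\gamma)(u_\mu),$$

so $t_\mu=u_\mu$.

For sufficiently large $\alpha$ we now have $t=t_\alpha=u_\alpha=u$. □

**Lemma 18.** *If $t_\alpha=u_\alpha$ then $\ulcorner t\urcorner\sim_{\alpha+1}\ulcorner u\urcorner$.*

*Proof.* We have $t_\beta=u_\beta$ for all $\beta\le\alpha$. So $t$ and $u$ have the same critical ordinals up to $\alpha$, and their codes have the same entries there. An element of either code has the form $\langle\beta,w\rangle$. If it lies in $V_{\alpha+1}$ then $\beta<\alpha$ by Lemma 1(c), and it therefore belongs to both codes. □

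**Lemma 19.** *Let $t\in F(Y)$, where $Y$ is $\mu$-thin. If $t_\alpha\subseteq V_\mu$ for all $\alpha<\mu$, then $\ulcorner t\urcorner\subseteq V_\mu$.*

*Proof.* Since $Y\subseteq V_{\mu+1}$, no ordinal above $\mu$ is critical, by Lemma 15. Also $t_\mu=t\in F(Y)$, so $\mu$ is not critical. Thus $K(t)\subseteq\mu\subseteq V_\mu$. Apply Lemma 1(e), first to each pair $\langle1;t_\alpha\rangle$ and then to the code. □

## 4.3 The General Theorem

The *variant* of the standard functor $F$ is defined by

$$\tilde F(A)\equiv\{\ulcorner t\urcorner\mid t\in F(A)\},\qquad\tilde F(h)(\ulcorner t\urcorner)\equiv\ulcorner F(h)(t)\urcorner.$$

**Proposition 20.** *$\tilde F$ is a guarded copy of $F$.*

*Proof.* It is a copy by Lemma 17. It is standard because $F$ is standard and $\ulcorner t\urcorner$ does not depend on $A$. Fix sets $A$ and $B\subseteq F(A)$. We must show that the operator

$$h\mapsto\bigl(\ulcorner F(h)(b)\urcorner\bigr)_{b\in B}$$

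is guarded. Note that

$$(F(h)(b))_\alpha=F(\tau_\alpha h)(b).\tag{4}$$

If $h\sim_\alpha h'$ then, by (4), $F(h)(b)$ and $F(h')(b)$ have the same $\alpha$-th approximation. So the operator is contractive by Lemma 18.

Let $(h_\alpha)$ be a tower in $V^A$. Let $\rho(\alpha)$ be the least ordinal such that $F(h_\alpha)(b)\subseteq V_{\rho(\alpha)}$ for all $b\in B$. By Lemma 13(d), almost all $\mu$ have two properties: $\mu$ is closed under $\rho$, and the range $Y$ of $h_\mu$ is $\mu$-thin.

Take such a $\mu$, and let $t=F(h_\mu)(b)$ with $b\in B$. Then $t\in F(Y)$. For $\alpha<\mu$, equation (4) gives $t_\alpha=F(h_\alpha)(b)\subseteq V_\mu$. By Lemma 19, $\ulcorner t\urcorner\subseteq V_\mu$. So the operator is tame. □

**Theorem 21.** *For a functor $F$ on $V$, with any sets of sorts, the following are equivalent.*

*(a) $F$ preserves injections.*

*(b) $F$ has a guarded copy.*

*If $F$ is an endofunctor, they are also equivalent to the following.*

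*(c) $F$ has a standard copy $G$ whose greatest fixedpoint, with the identity map, is a final $G$-coalgebra.*

*Proof.* Lemma 4 and Prop. 20 show that (a) implies (b). Theorem 11 shows that (b) implies (c). Each of (b) and (c) implies (a) by Lemma 4. □

For an endofunctor of **Set**, condition (a) can fail only at maps with empty domain. If we do not ask that those inclusions be preserved, then every final coalgebra in **Set** is a greatest fixedpoint.

**Corollary 22.** *Let $F:\mathbf{Set}\to\mathbf{Set}$ be any functor that has a final coalgebra. There are a copy $G$ of $F$ and a set $J$ such that $G(J)=J$, every set $Z\subseteq G(Z)$ is contained in $J$, and $(J,\mathrm{id})$ is a final $G$-coalgebra.*

*Proof.* Let $F'$ be the subfunctor of $F$ with $F'(0)=0$ and $F'(A)=F(A)$ otherwise. It preserves injections, since an injection with non-empty domain has a left inverse. Let $G'$ be a guarded copy of $F'$. Define $G$ by transport, with $G(0)=F(0)$ and $G(A)=G'(A)$ otherwise. Then $G$ and $G'$ have the same coalgebras, homomorphisms and post-fixedpoints in **Set**. Put $J=J_{G'}$.

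Let $T$ be a final $G'$-coalgebra in **Set**, and let $k:T\to J$ be the homomorphism given by Theorem 11. For each set $Z\subseteq G'(Z)$, the composite homomorphism $Z\to T\to J$ is the inclusion, by uniqueness. Thus $J=k[T]$ is a set.

It remains to check $G(J)=J$, which is clear if $J\ne0$. If $J=0$ then there is no coalgebra on $1$, so $F(1)=0$. As there is a map $F(0)\to F(1)$, we get $G(0)=F(0)=0$. □

# 5 Guarded Functors

We now show that variants can be combined, examine the most important of them, and compare guardedness with uniformity. The universe is $V$ except in Sect. 5.5.

## 5.1 Products, Sums and Composition

For a set $C$, Paulson's variant product and sum take a $C$-sorted set $A$ to

$$\{\tilde\lambda_{x\in C}\,a_x\mid a_x\in A_x\text{ for all }x\in C\}\quad\text{and}\quad\{\langle x;a\rangle\mid x\in C,\ a\in A_x\}.$$

They act on maps componentwise. The case $C=2$ gives $\tilde\times$ and $\tilde+$.

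**Proposition 23.**

*(a) Constant functors, variant products and variant sums are guarded. Identity functors and projections are admissible.*

*(b) Admissibility and guardedness each pass to subfunctors, and to the pairing $(F,G)$ of two functors.*

*(c) A composite of two admissible functors is admissible. It is guarded if either factor is guarded.*

*Proof.* The actions of products and sums are contractive by Lemma 1(d). They are tame by Lemma 1(e), which applies whenever $C\in V_\mu$. The rest of (a) follows from Lemma 7(a).

An action of a subfunctor of $F$ is an action of $F$. Pairing is covered by Lemma 7(b).

For (c), let $C\subseteq G(F(A))$ be a set. By (1) there is a set $B\subseteq F(A)$ with $C\subseteq G(B)$. Then $(G\circ F)_{A,C}=G_{B,C}\circ F_{A,B}$, and Lemma 7(c) applies. □

## 5.2 Nested Fixedpoints

Let $F$ be a guarded functor from $R+S$ to $S$. For an $R$-sorted set $X$, the endofunctor $F(X,-)$ is guarded by Prop. 23. Write $N(X)$ for its greatest fixedpoint and $M(X)$ for its least.

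The least fixedpoint exists even when $F$ takes proper classes as values. Let $L_\alpha$ be the least fixedpoint of $Z\mapsto F(X,Z)\cap V_\alpha$ on the subsets of $V_\alpha$. The $L_\alpha$ increase with $\alpha$, and every subset of their union lies in one of them. So the union is closed under $F(X,-)$. It is contained in every closed class $Q$, since $L_\alpha\subseteq Q\cap V_\alpha$.

**Proposition 24.** *$N$ and $M$ are guarded functors.*

*Proof.* For $g:X\to X'$, the map

$$F(g,\mathrm{id}):N(X)=F(X,N(X))\to F(X',N(X))$$

is an $F(X',-)$-coalgebra. By Theorem 11 there is a unique $k:N(X)\to V$ with $k=F(g,k)$, and its range lies in $N(X')$. Define $N(g)=k$.

The composite $N(g')\circ N(g)$ satisfies the equation that defines $N(g'\circ g)$. If $g$ is an inclusion, then the inclusion $N(X)\to V$ satisfies the equation that defines $N(g)$. By uniqueness, $N$ is a standard functor.

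Let $B\subseteq N(X)$ be a set. By Lemma 5 it is contained in a set $B'$ with $B'\subseteq F(X,B')$. The action $N_{X,B'}$ equals $\Phi^\dagger$, where $\Phi=F_{(X,B'),B'}$. It is guarded by Lemma 9. Hence $N_{X,B}$ is guarded by Lemma 7.

Finally, let $Q=\{t\in N(X)\mid N(g)(t)\in M(X')\}$. If $t\in F(X,Q)$ then $t\in N(X)$ and

$$N(g)(t)=F(g,N(g))(t)\in F(X',M(X'))=M(X').$$

So $Q$ is closed under $F(X,-)$ and contains $M(X)$. Thus $M$ is a subfunctor of $N$, and is guarded. □

Theorem 11 therefore applies to mutually recursive and nested definitions that mix variants of arbitrary functors with Paulson's own operators.

## 5.3 The Powerset

For the powerset functor, thin sets can be replaced by separated ones. Given any set $t$, let $K'(t)$ consist of $0$, the successors $\beta+1$ with $\tau_{\beta+1}[t]\ne\tau_\beta[t]$, and the limits $\mu$ for which $\tau_\mu[t]$ is not $\mu$-separated. Define the *variant set* with the elements of $t$ by

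$$\operatorname{set}(t)\equiv\tilde\lambda_{\alpha\in K'(t)}\,\langle1;\tau_\alpha[t]\rangle.$$

**Proposition 25.** *The map $\operatorname{set}$ is injective, and $A\mapsto\{\operatorname{set}(t)\mid t\subseteq A\}$ is a guarded copy of $\mathcal P$. For every graph $f:A\to\mathcal P(A)$ there is a unique function $h$ on $A$ such that*

$$h(a)=\operatorname{set}(\{h(b)\mid b\in f(a)\})\qquad\text{for all }a\in A.$$

*Proof.* This is Definition 16 for $F=\mathcal P$, with "separated" in place of "thin". Parts (a) and (d) of Lemma 13 hold for separated sets, by part (c). The only other use of that lemma was in the limit step of Lemma 17, which we replace as follows.

Suppose $t_\mu$ and $u_\mu$ are $\mu$-separated and $t_\beta=u_\beta$ for all $\beta<\mu$. Take $\gamma<\mu$ such that $\tau_\gamma$ is injective on $u_\mu$, and let $x\in t_\mu$. Whenever $\gamma\le\beta<\mu$, some $y\in u_\mu$ satisfies $y\sim_\beta x$. All these $y$ agree at level $\gamma$, so they are one and the same set. It agrees with $x$ at level $\mu$ and hence equals $x$. Thus $t_\mu\subseteq u_\mu$, and the reverse inclusion holds by symmetry.

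The proof of Prop. 20 now applies unchanged. The last assertion follows from Theorem 11. □

The last assertion is AFA with variant sets in place of ordinary ones. For finite $t$, no limit ordinal is critical in either sense, so $\operatorname{set}(t)$ is also the code of $t$ for the functor $\mathcal P_f$.

## 5.4 Bounds on Rank

For functors of bounded arity, the only obstacle to working within $V_{\mu+1}$ is cardinality.

**Proposition 26.** *Let $F$ be a standard endofunctor with one sort. Suppose that every $t\in F(A)$ lies in $F(Y)$ for some $Y\subseteq A$ that injects into an ordinal below $\operatorname{cf}\mu$. Then $F$ has a guarded copy $G$ with $G(V_{\mu+1})\subseteq V_{\mu+1}$ if and only if $F(V_\mu)$ injects into $V_{\mu+1}$. Any such copy satisfies $J_G\subseteq V_{\mu+1}$.*

*Proof.* Necessity is clear, and the last assertion is part of Theorem 11.

For sufficiency, extend the given injection to $F(V)$ by sending each remaining $t$ to $\langle\mu,t\rangle$, which is outside $V_{\mu+1}$. After transport along this injection we may assume $F(V_\mu)\subseteq V_{\mu+1}$.

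Let $t\in F(V_{\mu+1})$. By hypothesis and Lemma 13(a), $t\in F(Y)$ for some $\mu$-thin $Y$. For $\alpha<\mu$ we have $t_\alpha\in F(V_{\alpha+1})\subseteq V_{\mu+1}$. So $\ulcorner t\urcorner\in V_{\mu+1}$ by Lemma 19, and we may take $G=\tilde F$. □

With $\mu=\omega$ this applies to finite sets, finite multisets and finitely supported probability distributions with real weights. For $\mathcal P_f$ no preliminary transport is needed. So if $L\subseteq V_{\omega+1}$, the greatest solution of

$$P=\tilde{\mathcal P}_f(L\mathbin{\tilde\times}P)$$

is the final coalgebra of finitely branching processes with labels in $L$, and each process is a subset of $V_\omega$. This settles the problem left open in [13, Sect. 6], at the same rank that Paulson obtains for streams.

Greater branching requires greater rank. For an infinite regular cardinal $\kappa$, let $\mathcal P_\kappa(A)$ consist of the subsets of $A$ that inject into an ordinal below $\kappa$.

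**Proposition 27.** *The least $\alpha$ such that $\mathcal P_\kappa$ has a guarded copy $G$ with $J_G\subseteq V_{\alpha+1}$ is $\kappa$.*

*Proof.* The value $\kappa$ is attained by Prop. 26. Let $G$ be any guarded copy. Since both functors are standard, the natural isomorphism is given by a single injection $c$, with $G(h)(c(Z))=c(h[Z])$. Comparing the inclusion of $Z$ with $\tau_\alpha$, contractiveness gives

$$c(Z)\sim_{\alpha+1}c(\tau_\alpha[Z]).\tag{5}$$

Theorem 11, applied to the coalgebra $\xi\mapsto c(\xi)$ on $\kappa$, gives $h:\kappa\to J_G$ with $h(\xi)=c(h[\xi])$. This map is injective. Otherwise take the least $\xi$ such that $h(\xi)=h(\eta)$ for some $\eta>\xi$. Then $h(\xi)\in h[\eta]=h[\xi]$, contradicting minimality.

We claim that $h(\xi)\sim_\alpha h(\eta)$ whenever $\xi,\eta\ge\alpha$. Use induction on $\alpha$; the zero and limit cases are immediate. If the claim holds for $\alpha$, then $\tau_\alpha[h[\xi]]$ is the same set for all $\xi\ge\alpha+1$, and (5) gives the claim for $\alpha+1$.

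So for $\alpha<\kappa$, the sets $h(\alpha)$ and $h(\alpha+1)$ are distinct but agree at level $\alpha$. They cannot both belong to $V_{\alpha+1}$. □

## 5.5 Functors Uniform on Maps

We recall the definitions of [13]. Fix a set $I$, and let $I\mathbin{\tilde\to}Z$ be the set of all $\tilde\lambda_{i\in I}\,z_i$ with every $z_i\in Z$. Put $\mathcal Q(Z)=\{1\}\cup(I\mathbin{\tilde\to}Z)$. The set $U=U^I$ satisfies $U=\mathcal Q(U)$ and contains every set $Z\subseteq\mathcal Q(Z)$ [13, Props. 14 and 15].

There are sets of patterns $U_A=\mathcal Q(A\mathbin{\tilde+}U_A)$, and each $h:A\to U$ induces a substitution $\hat h:U_A\to U$ satisfying

$$\hat h(1)=1,\qquad\hat h(\tilde\lambda_{i\in I}\,z_i)=\tilde\lambda_{i\in I}\,[h,\hat h](z_i),\tag{6}$$

where $[h,\hat h]$ is case analysis. An endofunctor on $U$ is *uniform on maps* if for each $A\subseteq U$ there is $\phi_A:F(A)\to U_A$ such that $F(h)=\hat h\circ\phi_A$ for all $h:A\to U$.

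**Proposition 28.** *$U^I$ is a universe, and every standard endofunctor on $U^I$ that is uniform on maps is guarded. Hence Theorem 11 contains Theorem 28 of [13].*

*Proof.* Let $Z$ consist of those $x$ such that each finite subset of $x$ is contained in a member of $U$. Then $Z$ is a universe and $U\subseteq Z\subseteq\mathcal P(\bigcup U)$. To prove $Z=U$ it suffices to show $Z\subseteq\mathcal Q(Z)$.

Every member of $U$ other than $1=\{0\}$ consists of pairs $\langle i,y\rangle$ with $i\in I$, and $0$ is not a pair. Let $x\in Z$. If $0\in x$ then $\{0,w\}\subseteq1$ for all $w\in x$, so $x=1$. Otherwise $x$ consists of such pairs, and $x=\tilde\lambda_{i\in I}\,x[\{i\}]$. If $s\subseteq x[\{i\}]$ is finite and non-empty, then $\{i\}\times s\subseteq u$ for some $u\in U\setminus\{1\}$, and so $s\subseteq u[\{i\}]\in U$. Thus $x[\{i\}]\in Z$ for all $i$, as required.

Tameness is automatic because $U$ is a set. Suppose $h\sim_\alpha h'$. If $\beta\le\alpha$ and $\hat h\sim_\beta\hat h'$, then $\hat h\sim_{\beta+1}\hat h'$ by (6) and Lemma 1(d). By induction $\hat h\sim_{\alpha+1}\hat h'$, and hence $F(h)\sim_{\alpha+1}F(h')$. □

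The extension is strict, even up to isomorphism. Call a standard functor *monotone on maps* if, whenever $h(a)\subseteq h'(a)$ for all $a\in A$, we have $F(h)(t)\subseteq F(h')(t)$ for all $t\in F(A)$.

**Proposition 29.** *Let $I$ have at least two elements. No standard functor on $U^I$ that is naturally isomorphic to $\mathcal P_f$ is monotone on maps. Consequently none is uniform on maps.*

*Proof.* The set $\tilde\lambda_{i\in I}\,1\in U$ has at least two elements, so there are $u\subsetneq v\subsetneq w$ in $U$. Put $A=\{u,v,w\}$. Let $h^-,h^+:A\to A$ fix $u$ and $w$, and send $v$ to $u$ and to $w$ respectively. Let $t\in F(A)$ represent the finite set $A$. Monotonicity on maps would give

$$F(h^-)(t)\subseteq t\subseteq F(h^+)(t).$$

The outer terms are equal, since both represent $\{u,w\}$. So $t$ would also represent $\{u,w\}$, a contradiction.

If $h(a)\subseteq h'(a)$ for all $a$, then induction on $\beta$, using (6) and Lemma 1(c), gives $\tau_\beta(\hat h(p))\subseteq\hat h'(p)$ for all patterns $p$. So uniform functors are monotone on maps. □

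Theorem 21 also reaches functors that Aczel's notion of uniformity does not. In his theory a pattern is a set built over indeterminates. If an indeterminate occurs in a pattern, then the value substituted for it lies in the transitive closure of the result. If none occurs, the result is independent of the substitution.

Let $F(A)$ be the vector space with basis $A$ over the two-element field, and consider $t=a+b\in F(\{a,b\})$. Every constant map sends $t$ to the zero vector, which in a standard copy is one fixed set $z$. If an indeterminate occurred in a pattern for $t$, then every set would lie in the transitive closure of $z$. If none occurred, then the identity map would also send $t$ to $z$. Both are impossible, so no standard copy of $F$ is uniform on maps in Aczel's sense.

## 5.6 The Identity Functor

The identity functor is not uniform on maps, which obstructs the construction of functors by composition in [13]. Here it is admissible, so it may occur anywhere beneath a guarded functor. Its copies also show why both parts of guardedness are needed, and why finality alone is too weak a property to work with.

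- The identity is nonexpansive and tame, but its greatest fixedpoint is $V$, whereas its final coalgebra is a singleton. So contractiveness cannot be weakened to nonexpansiveness.
- The copy $A\mapsto\{\mathcal P(a)\mid a\in A\}$ has contractive actions, because $\mathcal P(x)\cap V_{\alpha+1}=\mathcal P(x\cap V_\alpha)$. Since $\mathcal P$ raises rank, its greatest fixedpoint is empty. So tameness cannot be dropped.
- For $c\in\{0,2\}$, define an injection by $e_c(c)=c$ and $e_c(x)=\{x\}$ otherwise. Let $E_c$ be the copy $A\mapsto e_c[A]$. A post-fixedpoint has no element other than $c$, as we see by considering one of least rank. So the greatest fixedpoint of $E_c$ is $\{c\}$, which is final. But $e_0\circ e_2$ raises every rank, so the greatest fixedpoint of $E_0\circ E_2$ is empty and is not final.

# 6 Conclusions

Under Foundation, final coalgebras can be greatest fixedpoints only if some functors are recoded, since the standard stream functor has an empty greatest fixedpoint. Theorem 21 shows that recoding is all that is needed. Every functor that can be made to preserve inclusions can be made guarded, and guarded functors can be composed and nested.

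The general coding refers to definability over $V_\mu$, but only at limit levels. For finitary functors no limit is critical, and the code of an element just records where its approximations change. For the full powerset, the elementary notion of a separated set suffices. These two cases look suitable for a theorem prover based on ZF, although no implementation has been attempted.

# A Proof of Lemma 13

Call a set *short* if it injects into an ordinal below $\operatorname{cf}\mu$. Since $\operatorname{cf}\mu$ is an infinite initial ordinal, short sets are closed under subsets, images, binary unions and binary products. Every function from a short set into $\mu$ is bounded. None of this uses Choice.

*Proof of (a).* We have $D^\mu_{0,\beta}=V_\beta$, on which $\tau_\beta$ is the identity. So $0$ is $\mu$-good, and both assertions follow. □

*Proof of (b).* The sets $D^\mu_{n,\beta}$ increase with $n$ and $\beta$. Given witnesses $(n,\beta)$ and $(n',\beta')$ for two thin sets, take $\max(n,n')$ and $\max(\beta,\beta')$. The number $\max(n,n')$ is good because it is one of $n$ and $n'$. □

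*Proof of (c).* Let $Y\subseteq D\cup E$, where $E\subseteq V_{\mu+1}$ is short and $\tau_\gamma$ is injective on $D\subseteq V_{\mu+1}$, with $\gamma<\mu$. Each member of $E$ agrees at level $\gamma$ with at most one member of $D$. Adding these members of $D$ to $E$ gives a short set $E'$.

Any two distinct members of $E'$ first disagree at some level below $\mu$. Since $E'\times E'$ is short, there is $\delta$ with $\gamma\le\delta<\mu$ such that $\tau_\delta$ is injective on $E'$. If two members of $D\cup E$ agree at level $\delta$, then either both lie in $D$ or both lie in $E'$. In either case they are equal. □

*Proof of (d).* We use the Reflection Theorem: any finitely many formulae are absolute between $V_\mu$ and $V$ for almost all $\mu$. (The usual proof [10, Chap. IV, §7] shows that every limit ordinal closed under a certain class function will do.)

For $a\in A$, let $H_a$ be the class $\bigcup_\alpha h_\alpha(a)$. Then $H_a\cap V_\alpha=h_\alpha(a)$ for all $\alpha$. The tower is definable from some parameter $q$. So there is a particular formula $\varphi_n$ such that

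$$H_a=\{w\mid\varphi_n(w,\langle a,q\rangle)\}\qquad\text{for all }a\in A.$$

For $i\le n$ and any set $p$, write $C_{i,p}$ for the class $\{w\mid\varphi_i(w,p)\}$. Let $\rho(\beta)$ be the least $\gamma$ such that distinct classes $C_{i,p}$, with $i\le n$ and $p\in V_\beta$, have distinct intersections with $V_\gamma$. Only finitely many formulae are involved, so $\rho$ is definable, and it is total by Replacement.

Almost all $\mu$ have the following three properties:

- $\mu$ is closed under $\rho$;
- $\varphi_0,\ldots,\varphi_n$ are absolute between $V_\mu$ and $V$;
- $A\times\{q\}\subseteq V_{\beta_0}$ for some $\beta_0<\mu$.

For such $\mu$ and every $\beta<\mu$, absoluteness gives

$$D^\mu_{n,\beta}=\{C_{i,p}\cap V_\mu\mid i\le n,\ p\in V_\beta\}.$$

The map $\tau_{\rho(\beta)}$ is injective on this set, and $\rho(\beta)<\mu$. So $n$ is $\mu$-good. Finally, $h_\mu(a)=H_a\cap V_\mu$ belongs to $D^\mu_{n,\beta_0}$ for every $a\in A$. Hence the range of $h_\mu$ is $\mu$-thin. □
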